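\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Miller}{{\mathbb M}}
\newcommand{\forces}{\Vdash}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\PM}{{\mathbf{PM}}}
\newcommand{\UM}{{\mathbf{UM}}}
\newcommand{\Rr}{{\mathsf R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Products of perfectly meager metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, relative to a supercompact cardinal, the consistency of the
statement that the product of any two perfectly meager metrizable spaces,
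of arbitrary weight, is perfectly meager. Large cardinals are necessary:
the statement implies that there is an inner model with a measurable
cardinal.
\end{abstract}
\maketitle

\section{Introduction}

Call a space {\em crowded} if it is nonempty and has no isolated points.
A space $X$ is {\em perfectly meager} if each of its crowded subspaces is
meager in itself. By the Banach category theorem, this means that $X$ has
no crowded Baire subspace. For a subset of a Polish space it is the usual
requirement that $X\cap P$ be meager in $P$ for all perfect $P$. We write
$\PM$ for the class of all perfectly meager metrizable spaces.

Marczewski \cite{Mar} asked in 1935 whether this property is preserved by
products. For sets of reals the question is independent of $\ZFC$.

\begin{theorem}[Rec{\l}aw \cite{Rec}; see also \cite{Paw}]
Under $\CH$, some product of two perfectly meager sets of reals is not
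perfectly meager.
\end{theorem}

The other half of the independence proof uses a smaller class. A subset
$X$ of a Polish space $\mathbf X$ is {\em universally meager} if
$\varphi^{-1}[X]$ is meager for every continuous injection
$\varphi:\omega^\omega\to\mathbf X$. This is one of several equivalent
definitions (see \cite{Zak} and \cite[Section 2]{Bar}). It depends only on
the topology of $X$, and it implies that $X$ is perfectly meager.

\begin{theorem}[Zakrzewski \cite{Zak}]\label{zak}
If two subsets of Polish spaces are universally meager, then so is their
product.
\end{theorem}

\begin{theorem}[Bartoszy\'nski \cite{Bar}]\label{bar}
In the Miller model, every perfectly meager subset of a Polish space is
universally meager. Hence in that model the separable members of $\PM$ are
closed under products.
\end{theorem}

Burke and Miller \cite{BM} obtained the reflection principle behind
Theorem~\ref{bar} in another model. Elekes and P\'alfy \cite{EP} extended
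the theorem to sets with the restricted Baire property. All these results
concern separable spaces, and for products the restriction can be
essential. A product of two separable metrizable Baire spaces is Baire,
whereas without separability there are counterexamples in $\ZFC$
(see \cite{FK}).

We show that Marczewski's problem has a consistent positive answer for all
metrizable spaces at once.

\begin{theorem}\label{main}
If $\ZFC$ with a supercompact cardinal is consistent, then it is
consistent that the product of any two perfectly meager metrizable spaces
is perfectly meager.
\end{theorem}

In fact we extend the notion of a universally meager set to all metrizable
spaces, and obtain a model in which the resulting class equals $\PM$. So
the conclusion of Theorem~\ref{bar} holds there too. In contrast with the
separable case, this cannot be done without large cardinals.

\begin{theorem}\label{square}
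Suppose that $\lambda$ is a singular strong limit cardinal of countable
cofinality, $2^\lambda=\lambda^+$, and $\square_\lambda$ holds. Then there
are $X_1,X_2\in\PM$ of weight $\lambda$ such that
$X_1\times X_2\notin\PM$.
\end{theorem}

If no inner model has a measurable cardinal, then $2^\lambda=\lambda^+$
and $\square_\lambda$ hold for every singular strong limit $\lambda$. This
follows from the covering lemma for the core model \cite{DJ} and the
square principles in that model \cite{Wel}. We therefore get:

\begin{corollary}\label{lower}
If $\PM$ is closed under products, then there is an inner model with a
measurable cardinal.
\end{corollary}

Theorem~\ref{square} also applies, with $\lambda=\aleph_\omega$, to the
Miller model built over $\mathbf L$. Thus the positive answer for
separable spaces does not imply the general one. At the end of the paper
we note that for Hausdorff spaces the answer is negative in $\ZFC$.

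\section{In $\ZFC$}

Here we reduce Theorem~\ref{main} to an absoluteness principle.

\begin{definition}\label{um}
Let $\UM$ be the class of metrizable spaces $X$ such that
\begin{enumerate}
\item every separable subspace of $X$ is universally meager,
\item if $W$ is a nonempty metrizable Baire space and $f:W\to X$ is
continuous, then $f[V]$ is separable for some nonempty open $V\subseteq W$.
\end{enumerate}
\end{definition}

For separable $X$ the second clause is vacuous, so this extends the
classical notion. It differs from the notion of Todorcevic \cite{TodUM},
which restricts all nowhere constant maps from Baire spaces.

\begin{lemma}\label{prod}
$\UM\subseteq\PM$, and $\UM$ is closed under products.
\end{lemma}
\begin{proof}
Suppose that $W$ is a crowded Baire subspace of $X\in\UM$. By (2), $W$ has
a nonempty separable open subset. That subset is crowded and Baire,
contrary to (1).

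Now let $X_1,X_2\in\UM$. A separable subspace of $X_1\times X_2$ lies in a
product of separable subspaces, so (1) follows from Theorem~\ref{zak}. For
(2), given $f=(f_1,f_2)$, choose a nonempty open $V_1$ with $f_1[V_1]$
separable, and then a nonempty open $V_2\subseteq V_1$ with $f_2[V_2]$
separable.
\end{proof}

A metric space of the ground model is regarded in a generic extension as
the same set with the same metric. In particular, a base remains a base.
We write $q\le p$ when $q$ is stronger than $p$, and $\Miller$ denotes
Miller's rational perfect forcing.

\begin{definition}
Axiom $\Rr$: Every perfectly meager metric space remains perfectly meager
after forcing with $\Miller$, and after forcing with any $\sigma$-closed
poset.
\end{definition}

\begin{theorem}\label{equal}
Axiom $\Rr$ implies that $\PM=\UM$.
\end{theorem}

The proof needs a substitute for Cohen reals in nonseparable spaces. Let
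$Y$ be a metric space, and let $\B$ be a base of $Y$ consisting of
nonempty sets. Call $\D\subseteq\B$ {\em dense} if $\bigcup\D$ is dense in
$Y$. Throughout, $\chi$ is a sufficiently large regular cardinal. Suppose
that $N\prec\mathbf H(\chi)$ is countable and $Y,\B\in N$. A point
$y\in Y$ is {\em generic over $N$} if
$$y\in\bigcup(\D\cap N)\quad\text{for every dense }\D\in N.$$

\begin{lemma}\label{points}
If $Y$ is not meager in itself and $a\in\mathbf H(\chi)$, then there are a
countable $N\prec\mathbf H(\chi)$ containing $a,Y,\B$ and a point $y\in Y$
generic over $N$.
\end{lemma}
\begin{proof}
For each $n$ choose a disjoint family $\mathcal U_n$ of nonempty open sets
of diameter at most $2^{-n}$ with dense union, so that $\mathcal U_{n+1}$
refines $\mathcal U_n$. For $U\in\mathcal U_n$ choose a countable
$N_{n,U}\prec\mathbf H(\chi)$ containing $a,Y,\B,U$. Arrange that
$N_{n,U}\subseteq N_{n+1,U'}$ whenever $U'\subseteq U$. List the dense
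families in $N_{n,U}$ as $\D_{n,U,k}$, $k\in\omega$. The sets
$$\bigcup_{U\in\mathcal U_n}\Bigl(U\cap\bigcup\D_{n,U,k}\Bigr),
\qquad n,k\in\omega,$$
are open and dense, so some $y$ belongs to all of them. Let
$y\in U_n\in\mathcal U_n$ and put $N=\bigcup_nN_{n,U_n}$.

If $\D\in N$ is dense, then $y\in\bigcup\D$. Hence some member of $\D$
includes some $U_m$. As $U_m\in N$, elementarity provides such a member in
$N$.
\end{proof}

We now treat the two clauses of Definition~\ref{um}. The argument for the
first is Bartoszy\'nski's.

\begin{lemma}\label{sep}
If a metric space $X$ fails clause (1), then $\Miller$ forces that
$X\notin\PM$.
\end{lemma}
\begin{proof}
Let $X_0\subseteq X$ be separable and not universally meager, and identify
it with a subset of the Hilbert cube. Take a continuous injection
$\varphi$ of $\omega^\omega$ into the cube such that $Z=\varphi^{-1}[X_0]$
is nonmeager.

It is proved in \cite[Section 3]{Bar} that if $Z\in\V$ is nonmeager and
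$\mathbf m$ is a Miller real over $\V$, then in $\V[\mathbf m]$ the set
$Z\cap P$ is nonmeager in the perfect compact set
$P=\{z:\forall n\ z(n)\le\mathbf m(n)\}$. By $\Pi^1_1$ absoluteness
$\varphi$ is still injective, so $\varphi\rest P$ is an embedding. Thus
$\varphi[Z\cap P]\subseteq X_0$ is not perfectly meager.
\end{proof}

\begin{lemma}\label{nonsep}
If a metric space $X$ fails clause (2), then some $\sigma$-closed poset
forces that $X\notin\PM$.
\end{lemma}
\begin{proof}
Let $f:W\to X$ witness the failure. For each nonempty open $V\subseteq W$,
the set $f[V]$ has an uncountable $\varepsilon$-separated subset for some
$\varepsilon>0$. So we can fix pairwise disjoint open sets
$O(V,i)\subseteq X$, $i<\omega_1$, each meeting $f[V]$. Put
$$V^i=V\cap f^{-1}[O(V,i)].$$

Let $Q$ consist of the functions $p$ such that
\begin{enumerate}
\item $\dom(p)$ is a countable nonempty subset of $\omega_1^{<\omega}$,
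closed under initial segments,
\item each $p(t)$ is a nonempty open subset of $W$, and $p(\emptyset)=W$,
\item if $t^\frown i\in\dom(p)$, then $p(t^\frown i)\subseteq p(t)^i$ and
$\diam f[p(t^\frown i)]\le2^{-|t|}$.
\end{enumerate}
Ordered by reverse inclusion, $Q$ is $\sigma$-closed. Any given node can
be added to the domain of a condition.

Let $g$ be the union of a generic filter, and put
$$B=\Bigl\{b\in\omega_1^{\,\omega}:\bigcap_n g(b\rest n)\neq\emptyset\Bigr\},$$
where $\omega_1$ has the discrete topology. For $b\in B$ the set
$f[\bigcap_ng(b\rest n)]$ consists of a single point $\psi(b)$. By (3),
$\psi:B\to X$ is continuous. Moreover,
$$\bigcap_{m<n}O\bigl(g(b\rest m),b(m)\bigr)$$
is a neighborhood of $\psi(b)$. If it contains $\psi(b')$, then
$b'(m)=b(m)$ for all $m<n$, by induction on $m$ and the disjointness of
the sets $O(V,i)$. So $\psi$ is an embedding, and it remains to show that
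$B$ is nonmeager in $\omega_1^{\,\omega}$.

Call $u=t^\frown i$ an {\em exit} of $p$ if $t\in\dom(p)$ and
$u\notin\dom(p)$. In that case write $p\langle u\rangle=p(t)^i$. Since
$\dom(p)$ is countable, each $t\in\dom(p)$ has an immediate successor
which is an exit.

Suppose that $p_0$ forces that $\dot D_n$, $n\in\omega$, are dense subsets
of the tree $\omega_1^{<\omega}$. We find an extension of $p_0$ forcing
that some element of $B$ has an initial segment in every $\dot D_n$.

Fix an exit $u_0$ of $p_0$. Let $Y=p_0\langle u_0\rangle$, which is a
Baire space, and let $\B$ consist of all its nonempty open subsets. By
Lemma~\ref{points} there are a countable $N$ containing $Q$, $f$, $O$,
$p_0$, $u_0$, $\langle\dot D_n:n\in\omega\rangle$, and a point $y\in Y$
generic over $N$.

We define $p_n\in Q\cap N$ and exits $u_n\in N$ of $p_n$ such that
$y\in p_n\langle u_n\rangle\subseteq Y$. Given $p_n$ and $u_n$, consider
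the pairs $(q,u)$ such that
\begin{itemize}
\item $q\le p_n$, and $u$ is an exit of $q$ properly extending $u_n$,
\item $q$ forces that an initial segment of $u$ lies in $\dot D_n$.
\end{itemize}
Let $\D$ consist of the sets $q\langle u\rangle$ for these pairs, together
with the members of $\B$ disjoint from $p_n\langle u_n\rangle$. Then
$\D\in N$.

To see that $\D$ is dense, let $V\subseteq p_n\langle u_n\rangle$ be
nonempty and open. Extend $p_n$ by assigning to $u_n$ a sufficiently small
open subset of $V$. Extend further to a condition $q$ for which there is
$t\in\dom(q)$ with $u_n\subseteq t$ and $q\forces t\in\dot D_n$. If
$u=t^\frown i$ is an exit of $q$, then $q\langle u\rangle\in\D$ and
$q\langle u\rangle\subseteq V$.

So $y$ lies in a member of $\D\cap N$. That member meets
$p_n\langle u_n\rangle$, so by elementarity it equals $q\langle u\rangle$
for some pair $(q,u)\in N$ as above. Put $(p_{n+1},u_{n+1})=(q,u)$.

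Finally let $p=\bigcup_np_n$ and $b=\bigcup_nu_n$. Then $y\in p(b\rest m)$
for all $m$. Therefore $p$ forces that $b\in B$ and that $b$ has an
initial segment in every $\dot D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
By Lemmas~\ref{sep} and~\ref{nonsep}, Axiom $\Rr$ implies that
$\PM\subseteq\UM$. The converse inclusion is in Lemma~\ref{prod}.
\end{proof}

\section{Forcing}

By Lemma~\ref{prod} and Theorem~\ref{equal}, the following result implies
Theorem~\ref{main}.

\begin{theorem}\label{con}
If there is a supercompact cardinal, then Axiom $\Rr$ holds in a proper
forcing extension.
\end{theorem}

The plan is that of Baumgartner's consistency proof for the proper forcing
axiom (see \cite[Chapter 31]{Jech}), with only Miller forcing and
$\sigma$-closed posets as iterands. The additional point is that a Baire
subspace produced at one stage must not become meager later. We check this
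first. The proofs adapt the usual ones for preserving Cohen reals
\cite[Sections 6.3 and 7.3]{BJ} to spaces of any weight.

Fix $Y$, $\B$, a countable $N\prec\mathbf H(\chi)$ containing them, and a
point $y\in Y$ generic over $N$. Let $Q\in N$ be a poset. Call $q\in Q$
{\em good} if it is $(N,Q)$-generic and forces that $y$ is generic over
$N[\dot G]$, with respect to the same base $\B$.

A {\em task} is a pair $(E,\dot\D)\in N$, where $E\subseteq Q$ is open and
dense and $\dot\D$ is a name for a dense subfamily of $\B$. A condition
$r$ {\em meets} this task if $r\in E\cap N$ and there is $V\in\B\cap N$
such that $y\in V$ and $r\forces V\in\dot\D$. There are countably many
tasks. If $q$ forces that each of them is met by a member of $\dot G$,
then $q$ is good.

\begin{lemma}\label{step}
If $Q$ is $\sigma$-closed or $Q=\Miller$, then every $p\in Q\cap N$ has a
good extension.
\end{lemma}
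\begin{proof}
Every $r\in Q\cap N$ has an extension meeting a given task $(E,\dot\D)$.
Indeed,
$$\{V\in\B:\exists r'\le r\ (r'\in E\ \&\ r'\forces V\in\dot\D)\}$$
is a dense family in $N$. So it has a member $V\in N$ containing $y$, and
a corresponding $r'$ can be found in $N$.

Enumerate the tasks. If $Q$ is $\sigma$-closed, meet them one after
another along a decreasing sequence below $p$, and take a lower bound.

If $Q=\Miller$, define $p_s\in N$ for $s\in\omega^{<\omega}$ as follows.
Let $p_\emptyset\le p$ meet task $0$. Given $p_s$, choose $t_s\in p_s$
with infinitely many immediate successors $t_s^\frown i_j$, $j\in\omega$.
Let $p_{s^\frown j}\le p_s$ have stem extending $t_s^\frown i_j$ and meet
task $|s|+1$.

The initial segments of the nodes $t_s$ form a Miller condition $q\le p$.
Its part $q_s$ consisting of the nodes comparable with $t_s$ extends
$p_s$. For each $k$, the set $\{q_s:|s|=k\}$ is a maximal antichain below
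$q$. Hence $q$ is good.
\end{proof}

\begin{lemma}\label{iteration}
Let $\langle P_\alpha,\dot Q_\alpha:\alpha<\delta\rangle$ be a countable
support iteration in which every iterand is forced to be Miller forcing or
$\sigma$-closed. If a metric space $Y$ is not meager in itself, then
$P_\delta$ forces that $Y$ is not meager in itself.
\end{lemma}
\begin{proof}
Let $p\in P_\delta$, and let $\dot\D_n$, $n\in\omega$, be names for dense
subfamilies of a base $\B$. By Lemma~\ref{points}, choose $N$ containing
these objects and the iteration, and a point $y$ generic over $N$. A good
extension of $p$ forces that $y\in\bigcup\dot\D_n$ for all $n$. So it
suffices to prove the following statement, by induction on
$\beta\in N\cap(\delta+1)$.

\medskip\noindent
$(\ast)$ {\em Suppose that $\alpha\in N\cap\beta$, that $q\in P_\alpha$ is
good, and that $\dot p$ is a $P_\alpha$-name such that $q$ forces
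$\dot p\in P_\beta\cap N$ and $\dot p\rest\alpha\in\dot G_\alpha$. Then
there is a good $q'\in P_\beta$ with $q'\rest\alpha=q$ and
$q'\forces\dot p\in\dot G_\beta$.}
\medskip

If $\beta=\gamma+1$, the induction hypothesis lets us assume that
$\alpha=\gamma$. Then apply Lemma~\ref{step} in $\V[G_\gamma]$ to the
model $N[G_\gamma]$.

Let $\beta$ be a limit ordinal. Choose $\alpha=\alpha_0<\alpha_1<\dots$
cofinal in $N\cap\beta$, and list the tasks for $P_\beta$ as
$(E_n,\dot{\mathcal F}_n)$. Starting with $q_0=q$ and $\dot p_0=\dot p$,
we define good $q_n\in P_{\alpha_n}$ and $P_{\alpha_n}$-names $\dot p_n$
such that $q_n$ forces $\dot p_n\in P_\beta\cap N$ and
$\dot p_n\rest\alpha_n\in\dot G_{\alpha_n}$.

Suppose that $q_n\in G_{\alpha_n}$. Let $\D$ be the family of all
$V\in\B$ for which there is $r\le p_n$ with
$$r\in E_n,\qquad r\rest\alpha_n\in G_{\alpha_n},\qquad
r\forces V\in\dot{\mathcal F}_n.$$
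For each $U\in\B$, densely many $r\le p_n$ belong to $E_n$ and force into
$\dot{\mathcal F}_n$ some particular $V$ meeting $U$. Their restrictions
to $\alpha_n$ are dense below $p_n\rest\alpha_n$, so one of these
restrictions lies in $G_{\alpha_n}$. Thus $\D$ is dense.

Since $\D\in N[G_{\alpha_n}]$ and $q_n$ is good, there is
$V\in\D\cap N[G_{\alpha_n}]$ containing $y$, with a witness
$r\in N[G_{\alpha_n}]$. Both $V$ and $r$ lie in $N$, because $q_n$ is
$(N,P_{\alpha_n})$-generic. Let $\dot p_{n+1}$ name such an $r$; it meets
the $n$th task. The induction hypothesis gives a good
$q_{n+1}\in P_{\alpha_{n+1}}$ with $q_{n+1}\rest\alpha_n=q_n$ which forces
$\dot p_{n+1}\rest\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$.

Let $q'=\bigcup_nq_n$, extended trivially to $\beta$. The conditions $p_n$
decrease and their supports are contained in $N$. So, exactly as in the
proof that properness is preserved \cite[Section 2]{Abr}, $q'$ forces
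$\dot p_n\in\dot G_\beta$ for all $n$. Hence $q'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{con}]
Let $\kappa$ be supercompact and let $\ell:\kappa\to\V_\kappa$ be a Laver
function \cite{Lav}. Thus for each set $a$ and all large $\theta$ there is
an elementary $j:\V\to M$ with critical point $\kappa$ such that
$j(\kappa)>\theta$, $M^\theta\subseteq M$ and $j(\ell)(\kappa)=a$.

Let $P_\kappa$ be the countable support iteration in which
$\dot Q_\alpha=\ell(\alpha)$ if $\ell(\alpha)$ is a $P_\alpha$-name for a
poset that is Miller forcing or $\sigma$-closed. Otherwise $\dot Q_\alpha$
is trivial. Then $P_\kappa$ is proper, has size $\kappa$, and is
$\kappa$-cc. Let $G$ be generic for it.

In $\V[G]$, let $X$ be a metric space whose underlying set is an ordinal,
and let $Q$ be Miller forcing or $\sigma$-closed. Suppose that for some
generic $g\subseteq Q$, the model $\V[G][g]$ contains a crowded subspace
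$Y\subseteq X$ that is not meager in itself. We must show that
$X\notin\PM$ in $\V[G]$.

Choose a name $\dot Q$ for $Q$ which is forced to be of one of the two
kinds. Take $\theta$ much larger than $\kappa$ and the sizes of the names
for $X$ and $Q$, and take $j$ as above with $j(\ell)(\kappa)=\dot Q$. By
the closure of $M$, the poset $j(P_\kappa)$ factors in $M$ as
$P_\kappa*\dot Q*\dot R$. Here $\dot R$ is forced to be equivalent to an
iteration of the kind in Lemma~\ref{iteration}. Let $H$ be $R$-generic
over $\V[G][g]$, and lift $j$ to
$$j:\V[G]\longrightarrow M[G][g][H].$$

By closure again, $X$, $Q$ and a nice $Q$-name for $Y$ belong to $M[G]$.
So $Y\in M[G][g]$, and $Y$ is not meager in itself in this smaller model.
By Lemma~\ref{iteration}, applied in $M[G][g]$, the same holds in
$M[G][g][H]$.

The map $j\rest X$ belongs to $M$. Since $j$ fixes the reals of $\V[G]$,
it is an isometric embedding of $X$ into $j(X)$. Therefore $j[Y]$
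witnesses in $M[G][g][H]$ that $j(X)$ is not perfectly meager. By
elementarity, $X$ is not perfectly meager in $\V[G]$.
\end{proof}

\section{A counterexample from square}

In this section we prove Theorem~\ref{square}. Fix $\lambda$ as in its
statement, with the discrete topology. Rec{\l}aw's argument starts from a
Luzin set, and our first step is to construct a replacement in
$\lambda^\omega$. We cannot simply avoid all earlier nowhere dense sets
during a recursion, since already $\aleph_1$ of them cover
$\lambda^\omega$. Instead we avoid a suitably chosen relatively comeager
subset of each.

\begin{lemma}\label{luzin}
There is a dense Baire subspace $W\subseteq\lambda^\omega$ all of whose
nowhere dense subsets are perfectly meager.
\end{lemma}
\begin{proof}
By $\square_\lambda$ there is a function $\rho:[\lambda^+]^2\to\lambda$
such that
$$|\{\gamma<\beta:\rho(\gamma,\beta)\le\nu\}|\le|\nu|+\aleph_0
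\quad\text{and}\quad
\rho(\gamma,\beta)\le\max\{\rho(\gamma,\alpha),\rho(\beta,\alpha)\}$$
for $\nu<\lambda$ and $\gamma<\beta<\alpha<\lambda^+$ (Todorcevic
\cite[Section 7.3]{Walks}). Fix infinite cardinals $\lambda_n$ increasing
to $\lambda$. Let $d(\gamma,\beta)$ be the least $n$ with
$\rho(\gamma,\beta)\le\lambda_n$, and put
$D_n(\beta)=\{\gamma<\beta:d(\gamma,\beta)\le n\}$. Then
$|D_n(\beta)|\le\lambda_n$, and
\begin{equation}\label{sub}
\gamma<\beta<\alpha\ \text{ and }\
n\ge\max\{d(\gamma,\alpha),d(\beta,\alpha)\}
\quad\Longrightarrow\quad\gamma\in D_n(\beta).
\end{equation}

For a closed $P\subseteq\lambda^\omega$, let $T(P)$ be the tree of finite
initial segments of its elements. Call a nonempty $P$ {\em wide} if each
node of $T(P)$ has $\lambda$ extensions in $T(P)$. Since
$2^\lambda=\lambda^+$, we can list the wide closed nowhere dense sets as
$P_\beta$, $\beta<\lambda^+$. Likewise list the sequences of dense open
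subsets of $\lambda^\omega$ as $\langle H_{\alpha,k}:k\in\omega\rangle$,
$\alpha<\lambda^+$.

By recursion on $\beta$, choose ordinals $u_{\beta,n}<\lambda$ and sets
$A_{\beta,n}\subseteq T(P_\beta)$ of size at most $\lambda_n$ such that
\begin{enumerate}
\item[(a)] each node of $T(P_\beta)\cap\lambda_n^{<\omega}$ has an
extension in $A_{\beta,n}$,
\item[(b)] if $\gamma\in D_n(\beta)$, then $u_{\beta,n}\ne u_{\gamma,n}$,
and $A_{\beta,n}\cap A_{\gamma,m}=\emptyset$ for all $m\le n$.
\end{enumerate}
This is possible because $P_\beta$ is wide, while (b) excludes at most
$\lambda_n$ nodes and ordinals. By (a), the set
$$G_\beta=\{x\in P_\beta:\exists^\infty n\ \exists k\ \
x\rest k\in A_{\beta,n}\}$$
is a dense $G_\delta$ in $P_\beta$.

For $\alpha<\lambda^+$ and $t\in\lambda^{<\omega}$ put
$$S_\alpha(t)=\{\beta<\alpha:t\in A_{\beta,n}\text{ for some }
n\ge d(\beta,\alpha)\}.$$
We claim that $S_\alpha(t)$ is finite. Choose a witness $n(\beta)$ for
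each of its members $\beta$. If $\gamma<\beta$ are members and
$n(\gamma)\le n(\beta)$, then $\gamma\in D_{n(\beta)}(\beta)$ by
\eqref{sub}. This contradicts (b), as
$t\in A_{\beta,n(\beta)}\cap A_{\gamma,n(\gamma)}$. So
$\beta\mapsto n(\beta)$ is strictly decreasing, and the claim follows.

Now define $x_\alpha=\bigcup_kt_k$, where $t_0=\emptyset$ and $t_{k+1}$ is
an extension of $t_k^\frown u_{\alpha,k}$ whose basic open set satisfies
$$[t_{k+1}]\subseteq H_{\alpha,k}\setminus
\bigcup\{P_\beta:\beta\in S_\alpha(s)\text{ for some }s\subseteq t_k\}.$$
Such an extension exists since only finitely many nowhere dense sets are
removed. Let $W=\{x_\alpha:\alpha<\lambda^+\}$. It meets every dense
$G_\delta$, so it is dense and Baire. It has two further properties.

First, $|W\cap G_\beta|\le\lambda$ for each $\beta$. Indeed, suppose that
$\beta<\alpha$ and $x_\alpha\in G_\beta$. Then $\beta\in S_\alpha(s)$ for
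some initial segment $s$ of $x_\alpha$. The construction gives
$x_\alpha\notin P_\beta$, a contradiction.

Second, each subset of $W$ of size at most $\lambda$ is a countable union
of discrete subspaces. Such a subset lies in $\{x_\beta:\beta<\alpha\}$
for some $\alpha$, and this set is the union of the sets
$$\{x_\beta:\beta<\alpha,\ d(\beta,\alpha)=n,\ x_\beta(k)=u_{\beta,n}\},
\qquad n,k\in\omega.$$
By \eqref{sub} and (b), distinct points of one of these sets differ at
coordinate $k$.

Finally, suppose that $Y\subseteq W$ is nowhere dense, crowded and Baire,
and let $P$ be its closure in $\lambda^\omega$. If $P$ is not wide, then a
nonempty open subset of $Y$ has size at most $\mu^{\aleph_0}<\lambda$ for
some $\mu<\lambda$. If $P$ is wide, say $P=P_\beta$, then $Y\cap G_\beta$
is comeager in $Y$ and has size at most $\lambda$. In both cases a
countable union of discrete subspaces is nonmeager in $Y$. This is
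impossible, because discrete subspaces of a crowded metric space are
nowhere dense.
\end{proof}

The second step turns $W$ into a counterexample. The idea comes from the
separable constructions of Rec{\l}aw \cite{Rec} and Pawlikowski
\cite{Paw}. We use the two topologies on $(\omega+1)^\omega$ that define
Pawlikowski's function.

\begin{proof}[Proof of Theorem~\ref{square}]
Let
$$E=\lambda^\omega\times(\omega+1)^\omega\times(\omega+1)^\omega,$$
and write its points as $(x,z_1,z_2)$. Let $\tau$ be the product topology
in which $\lambda$ and all copies of $\omega+1$ are discrete. Then
$(E,\tau)$ is homeomorphic to $\lambda^\omega$, so we may regard the set
$W$ of Lemma~\ref{luzin} as a subset of $E$.

For $i=1,2$, let $\sigma_i$ be defined like $\tau$, except that the copies
of $\omega+1$ used by $z_i$ carry the order topology. The spaces
$X_i=(W,\sigma_i)$ are metrizable and have weight $\lambda$. Together
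$\sigma_1$ and $\sigma_2$ generate $\tau$. Hence the diagonal of
$X_1\times X_2$ is homeomorphic to the crowded Baire space $(W,\tau)$, and
$X_1\times X_2\notin\PM$.

By symmetry it remains to show that $X_1\in\PM$. Suppose that $Y$ is a
crowded Baire subspace of $X_1$. The sets
$$F_n=\{(x,z_1,z_2):z_1(n)=\omega\}$$
are $\sigma_1$-closed, and together with $\sigma_1$ they generate $\tau$.
Remove from $Y$ the relative boundaries of all the sets $F_n\cap Y$. What
remains is a dense $G_\delta$ subspace $Y_0$ of $Y$, on which $\sigma_1$
and $\tau$ agree. Thus $Y_0$ is crowded and Baire in $\tau$. By the choice
of $W$, it is $\tau$-dense in some nonempty basic $\tau$-open set $U$.

Choose $n$ such that $U$ does not restrict $z_1(n)$, and choose
$y\in Y_0\cap U\cap F_n$. Since the two topologies agree on $Y_0$, there
is a $\sigma_1$-open set $O$ containing $y$ with $O\cap Y_0\subseteq F_n$.
Replacing the coordinate $z_1(n)$ of $y$ by a large integer gives a point
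of $(O\cap U)\setminus F_n$. This set is therefore a nonempty $\tau$-open
subset of $U$ that misses $Y_0$, a contradiction.
\end{proof}

The same proof gives a Hausdorff counterexample in $\ZFC$. Take $W=E$,
with $\omega$ in place of $\lambda$, and refine $\tau$, $\sigma_1$,
$\sigma_2$ by declaring all $\tau$-nowhere dense sets closed. The
refinement of $\tau$ is crowded and Baire, and in it the $\tau$-nowhere
dense sets are discrete. This takes the place of Lemma~\ref{luzin}. In the
last paragraph, $O$ is replaced by $O$ minus a $\tau$-nowhere dense set,
which does not affect the contradiction.

Two questions remain open here. We have not determined the exact
consistency strength of the statement that $\PM$ is closed under products;
Theorem~\ref{main} and Corollary~\ref{lower} place it between a measurable
and a supercompact cardinal. Nor do we know whether closure under products
implies $\PM=\UM$, even when both are restricted to separable spaces.

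\end{document}
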